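# Samples versus Intersections: Tight Bounds for Counting Hyperedges and for Adaptive Inclusion–Exclusion

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the problem of estimating the number $m$ of hyperedges of an $n$-vertex hypergraph when the algorithm may count, or sample from, the hyperedges containing any vertex set it chooses. Without samples, this is the adaptive version of the approximate inclusion–exclusion problem of Linial and Nisan. With sets of size at most one, it captures the dual access model of Chakrabarty, LaPorte, and Seshadhri.

We determine the trade-off between the two kinds of query. With $s\ge1$ samples and $q\ge\mathrm{poly}(n)$ exact, adaptive counts, the best approximation ratio is
$$\Theta\Big(1+\frac{n}{s\,(s+\log^2 q)}\Big).$$
For hypergraphs without parallel hyperedges, the same formula holds with $n$ replaced by $n\log n/\log q$. We also find the optimal dependence on the accuracy.

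It follows that pair queries do not beat the $\sqrt n$ bound of the dual access model, which answers a question of Chakrabarty, LaPorte, and Seshadhri. When parallel hyperedges are allowed, even $2^{n^{1/4}}$ counts on arbitrary sets do not beat it. It also follows that approximating the size of a union of $n$ sets takes $2^{\Theta(\sqrt n)}$ adaptively chosen intersection sizes. This drops to $2^{\Theta((n\log n)^{1/3})}$ when no two elements lie in exactly the same sets.

## 1 Introduction

Counting edges is the standard test of a query model for graphs. With degree and neighbor queries, the cost is about $\sqrt n$ [Fei06, GR08]. Random edge samples lower it to about $n^{1/3}$ [MPX07, BT24], and pair queries lower it further to about $n^{1/4}$ [BCS26].

Chakrabarty, LaPorte, and Seshadhri [CLS26] took up the problem for hypergraphs whose hyperedges have unrestricted size. Their *dual access model* offers random samples, degrees and neighbors on both sides of the vertex–hyperedge incidence graph. They obtained a $(1+\varepsilon)$-approximation with $O(\varepsilon^{-2}\sqrt n+\sqrt n\log n)$ queries and proved an $\Omega(\sqrt n)$ lower bound. They asked whether one can do better with pair queries, such as one that returns a random hyperedge through two given vertices.

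The same counting problem has an older history. Let $E_v$ be the set of hyperedges containing $v$. Then $m=|\bigcup_v E_v|$, and the number of hyperedges containing a vertex set $T$ is $|\bigcap_{v\in T}E_v|$. Every family of $n$ finite sets arises in this way. Linial and Nisan [LN90] proved that all intersections of at most $k\le\sqrt n$ sets determine the size of the union to within a factor $\Theta(n/k^2)$, and no better.

Their lower bound restricts how many sets appear in an intersection. It does not rule out an algorithm that adaptively picks a few intersections of many sets. Such queries are powerful: $n$ of them reveal an entire hyperedge (Lemma 2.2). Both lines of work therefore lead to one question.

> *How many samples, and how many intersection sizes, does it take to estimate the size of a union?*

**Our Model and Results.** The vertex set is $V=[n]$. Hyperedges are nonempty, and there is at least one. As in the algorithms of [CLS26], a *general* hypergraph may have parallel hyperedges. A *simple* hypergraph has none. Let $\deg(T)$ be the number of hyperedges containing $T$. We allow two queries.

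- $\mathbf{Count}(T)$, for any nonempty $T\subseteq V$, returns $\deg(T)$.
- $\mathbf{Samp}(T)$, for any $T\subseteq V$ including $\emptyset$, returns a uniformly random hyperedge containing $T$, if one exists. The answer includes its ID and all its vertices.

An *$(s,q)$-algorithm* makes at most $s$ $\mathbf{Samp}$ queries and at most $q$ $\mathbf{Count}$ queries, adaptively. It is a *$(1+\gamma)$-approximation* if its output lies in $[m,(1+\gamma)m]$ with probability at least $2/3$. Here $\gamma>0$ may be small or large.

Logarithms are base 2, and $c,C$ denote sufficiently small and sufficiently large absolute constants. Put $\gamma_0=\min\{\gamma,1\}$ and $\Gamma=\gamma^2/(1+\gamma)$. Define
$$\nu=\begin{cases}n&\text{for general hypergraphs},\\ n\log n/\log q&\text{for simple hypergraphs},\end{cases}\qquad
\Phi=\frac1\Gamma\min\Big\{\sqrt{(1+\gamma)\nu},\ \frac{\nu}{\log^2q}\Big\}.$$

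> **Result 1.** Suppose $C\log(n/\gamma_0)\le\log q\le c\sqrt{\nu/(1+\gamma)}$. The least $s$ for which some $(s,q)$-algorithm is a $(1+\gamma)$-approximation is $\Theta(\Phi)$. (Theorems 2.1 and 3.3.)
>
> For all $s\ge1$ and $q\ge n^C$, the best approximation ratio is $\Theta\big(1+\frac{\nu}{s(s+\log^2q)}\big)$.

For general hypergraphs and constant $\gamma$, there are three regimes.

| Number of counts | Optimal number of samples |
|---|---|
| $n^C\le q\le 2^{n^{1/4}}$ | $\Theta(\sqrt n)$ |
| $2^{n^{1/4}}\le q\le 2^{c\sqrt n}$ | $\Theta(n/\log^2q)$ |
| $q\ge2^{C\sqrt n}$ | $0$ |

The first regime answers the question of [CLS26].

> **Result 2.** A constant-factor approximation of $m$ that makes $n^{O(1)}$ counts needs $\Omega(\sqrt n)$ samples, even on simple hypergraphs with $n^{O(1)}$ hyperedges. A constant-factor approximation of the average degree needs $\Omega(\sqrt n)$ queries in total. (Theorems 3.3 and 3.7.)

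Setting $s=0$ gives the query complexity of approximate inclusion–exclusion. We know of no earlier superpolynomial lower bound for adaptive algorithms.

> **Result 3.** Let $\alpha>1$ be fixed, or let $2\le\alpha\le n^{0.99}$. The number of adaptively chosen intersection sizes needed to $\alpha$-approximate the size of a union of $n$ sets is $2^{\Theta(\sqrt{n/\alpha})}$. If no two elements lie in exactly the same sets, it is $2^{\Theta((n\log n/\alpha)^{1/3})}$.

### 1.1 Main ideas

The algorithms combine known tools, and the main work is in the lower bound. Take $q=2^d$.

Polynomial duality gives two measures on subsets of $V$ that have different total mass but agree on $\deg(T)$ whenever $1\le|T|\le d$. This is the idea of [LN90]. It is not enough here, because a single exact count with $|T|>d$ can tell the measures apart.

We therefore draw only $M=q^{O(1)}$ random hyperedges from each measure. All of them occupy a small constant fraction of $V$, so a large query set is unlikely to lie in one of them. The price is that the counts of small sets no longer agree. They fluctuate by about $\sqrt M$, and exact adaptive queries might read these fluctuations.

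Our main tool, the *hiding lemma*, conceals them. It supplies a random hypergraph that masks any integer change of size at most $B$ in the counts of sets of size at most $d$. The mask works against any $q$ adaptive queries and has only $Bq^{O(1)}$ hyperedges. For $B\approx\sqrt M$, this is negligible compared with $M$.

The lemma is not obvious, because there are $\binom nd\gg q^{O(1)}$ counts to mask. We show that one small pool of sets can reproduce any small set on any $q$ queries, using small *integer* coefficients. The proof combines the pigeonhole principle with the identity $1[T\subseteq x]\cdot1[T\subseteq y]=1[T\subseteq x\cap y]$.

Once the counts are neutralized, only the samples carry information. A Hellinger distance calculation then gives the bound $\Phi$.

### 1.2 Discussion and Further Results

**The dual access model.** Degree, random-hyperedge and incidence queries are $\mathbf{Count}(\{v\})$, $\mathbf{Samp}(\emptyset)$ and $\mathbf{Samp}(\{v\})$. The other dual access queries are free in our model. One can also allow requests for the $i$th hyperedge at a vertex. With randomly ordered lists, this is sampling without replacement. It makes no difference in Theorem 3.3, where every degree is far larger than $s^2$.

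**Other counting queries.** Consider a property of a hyperedge that depends on $k$ given vertices and fails for the empty set. The number of hyperedges with this property is a linear combination of at most $2^k$ counts. On general hypergraphs, the $\sqrt n$ bound therefore survives polynomially many such queries with $k=n^{1/4}$.

**Independent set queries.** Our hard instances contain every singleton as a hyperedge. The lower bounds thus also hold with free independent set queries, for this shallow reason.

### 1.3 Related works

Kahn, Linial, and Samorodnitsky [KLS96] sharpened [LN90] in the high-accuracy regime, and Sherstov [She07] extended it to symmetric functions of the sets. Melkman and Shimony [MS97] gave an adaptive procedure that finds the exact size of a small union. Goaoc et al. [GMPST12] constructed short exact formulas for a given Venn diagram. Chattopadhyay, Dahiya, and Lovett [CDL25] studied how many monomials are needed to approximate a Boolean function. Such bounds concern a fixed linear formula, whereas our algorithms may choose their queries adaptively and combine the answers arbitrarily.

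Karp, Luby, and Madras [KLM89] estimate a union with $O(n/\varepsilon^2)$ size, sample and membership queries. Bringmann et al. [BLNRW24] proved this optimal. Their model has no intersection sizes. For uniform hypergraphs, Chanda et al. [CDGM26] showed that sampling a hyperedge *contained in* a given set allows polylogarithmic query complexity. We instead condition on *containing* a given set.

We borrow several standard ideas:

- Chebyshev polynomials and duality come from [LN90], and the use of Markov's inequality follows [NS94].
- Section 2.3 combines two estimators in the spirit of [CLS26] and [Ben76].
- Diluting samples with a large common part appears in [CLS26, BLNRW24].
- Masking a bounded shift with wider noise is basic to differential privacy [DMNS06].
- Our gadgets resemble the null designs of [GJ73].

## 2 Algorithms

Throughout the paper, IDs can only be compared for equality. We write $\mu$ for the average size of a hyperedge.

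**Theorem 2.1.** *Let $n\ge2$ and $q\ge(n/\gamma_0)^C$. There is an $(s,q)$-algorithm that gives a $(1+\gamma)$-approximation with*
$$s=O\Big(1+\frac1\Gamma\min\Big\{\sqrt{(1+\gamma)\nu},\ 1+\frac{\nu}{\log^2q}\Big\}\Big).$$
*If $\log^2q\ge C\nu/\gamma$, then $s=0$ suffices.*

If $q\ge2^n$, inclusion–exclusion gives $m$ exactly. So assume $q<2^n$. The choice of $C$ ensures $q^{1/4}\ge1000n/\gamma_0$.

Let $r=1$ for general hypergraphs and $r=\lfloor\log q/(4\log n)\rfloor$ for simple ones. Then $1\le r\le n/4$ and $n/r=\Theta(\nu)$.

### 2.1 Small Hyperedges

Let $\phi$ be the fraction of hyperedges with fewer than $r$ vertices.

**Lemma 2.2.** *Using at most $q/2$ counts, we can either compute $m$ or be sure that $\phi\le\gamma_0/(100n)$.*

*Proof.* In the general case $\phi=0$, so suppose the hypergraph is simple.

Start from $T=\emptyset$ and scan the vertices once, adding $v$ to $T$ whenever $\deg(T\cup\{v\})>0$. The final $T$ is a hyperedge. Subtract its contribution from all later answers and repeat. If a scan ends with $T=\emptyset$, we have found every hyperedge.

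Run $\lceil\sqrt q\,\rceil$ scans, at a cost of $n$ counts each. Either we learn $m$, or $m\ge\sqrt q$. At most $n^r\le q^{1/4}$ sets have size below $r$, so in the second case $\phi\le q^{-1/4}$. ∎

From now on we assume this bound on $\phi$.

### 2.2 Estimating a Mean

Let $Y\ge0$ have mean $y$ and satisfy $\mathbb E[Y^2]\le Ky$. Let $\bar Y$ be the average of $s$ independent copies. Call $y'>0$ *consistent* if $|\bar Y-y'|\le\sqrt{20Ky'/s}$.

**Lemma 2.3.** *With probability at least $0.95$, $y$ is consistent. In that event, every consistent $y'$ satisfies $|\sqrt y-\sqrt{y'}|\le\sqrt{20K/s}$.*

*Proof.* The first statement is Chebyshev's inequality. For the second, the triangle inequality gives $|y-y'|\le\sqrt{20K/s}\,(\sqrt y+\sqrt{y'})$. ∎

### 2.3 Estimating with Degrees

**Algorithm 1.**

1. Query all degrees, and let $I=m\mu$ be their sum.
2. Take $s$ samples from $\mathbf{Samp}(\emptyset)$ and average $|e|$.
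3. Repeat $s$ times: pick $v$ with probability $\deg(v)/I$ and call $\mathbf{Samp}(\{v\})$. Average $1/|e|$ over these samples.
4. Find the least $\mu'\in[1,n]$ such that $\mu'$ is consistent in Step 2 and $1/\mu'$ is consistent in Step 3. Return $I/\mu'$.

In Step 2 the mean is $\mu$, and we take $K=n$. In Step 3, hyperedge $e$ appears with probability $|e|/I$. The mean is therefore $1/\mu$, and the second moment is at most $(1/r+\phi)/\mu$. We take $K=2/r$.

**Lemma 2.4.** *Algorithm 1 is a $(1+\gamma)$-approximation if $s\ge120\sqrt{(1+\gamma)n/r}\,/\,\Gamma$.*

*Proof.* With probability at least $0.9$, the true $\mu$ passes both tests. Then $\theta=\sqrt{\mu/\mu'}\ge1$, and the output is $\theta^2m$. Multiplying the two bounds from Lemma 2.3 gives
$$\frac{(\theta-1)^2}{\theta}=\big(\sqrt\mu-\sqrt{\mu'}\big)\Big(\frac1{\sqrt{\mu'}}-\frac1{\sqrt\mu}\Big)\le\frac{30\sqrt{n/r}}s\le\frac{\Gamma}{4\sqrt{1+\gamma}}.$$
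The left side increases with $\theta$, and at $\theta=\sqrt{1+\gamma}$ it is at least the right side. Hence $\theta^2\le1+\gamma$. ∎

### 2.4 Estimating with Many Intersections

Let $d=\lfloor(\log q)/16\rfloor$, and let $\mathrm{Ch}_d$ be the Chebyshev polynomial of degree $d$. Put
$$\ell(x)=\frac{n+r-2x}{n-r},\qquad t_0=\mathrm{Ch}_d(\ell(0)),\qquad P(x)=\frac{t_0-\mathrm{Ch}_d(\ell(x))}{t_0-1}.$$
On $[1,\infty)$, $\mathrm{Ch}_d$ is increasing and convex, with derivative $d^2$ at $1$. So $t_0\ge1+2d^2r/n$. Thus $P(0)=0$, $0\le P\le1$ on $[0,r]$, and
$$1\le P\le K:=1+\frac{n}{rd^2}\quad\text{on }[r,n].$$
Let $Z=\sum_eP(|e|)$ and $y=Z/m$. Then $y\in[1-\gamma_0/100,\,K]$.

**Lemma 2.5.** *With at most $q/2$ counts, we can find $\widehat Z\in(1\pm\gamma_0/50)Z$ with probability at least $0.95$.*

*Proof.* Write $P(x)=\sum_{j=1}^db_j(x/n)^j$. As a polynomial in $x/n$, the function $\ell$ has absolute coefficient sum at most $5$. By the recurrence $\mathrm{Ch}_{k+1}(t)=2t\,\mathrm{Ch}_k(t)-\mathrm{Ch}_{k-1}(t)$, this sum is at most $11^k$ for $\mathrm{Ch}_k(\ell)$. Hence $\|b\|_1\le n11^d\le nq^{1/4}$.

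Pick $j$ with probability $|b_j|/\|b\|_1$. Let $T$ be the set formed by $j$ independent uniform vertices. The variable $\|b\|_1\,\mathrm{sign}(b_j)\deg(T)$ has mean $Z$ and absolute value at most $nq^{1/4}m$. By Chebyshev's inequality, the average of $\lfloor q/2\rfloor$ copies is within $8nq^{-1/4}m\le\gamma_0m/100$ of $Z$ with probability at least $0.95$. ∎

**Algorithm 2.**

1. Compute $\widehat Z$.
2. Take $s$ samples from $\mathbf{Samp}(\emptyset)$ and average $P(|e|)$.
3. Let $y'$ be the least consistent value in $[1-\gamma_0/100,\,K]$. If $s=0$, let $y'=1-\gamma_0/100$.
4. Return $\widehat Z/\big((1-\gamma_0/50)\,y'\big)$.

*Proof of Theorem 2.1.* Lemma 2.4 gives the first term of the minimum. For the second, run Algorithm 2 with $s=\lceil400K/\Gamma\rceil$. By Lemma 2.3, with probability at least $0.95$,
$$1\le\sqrt{y/y'}\le1+\sqrt{\Gamma/16}\le\sqrt{1+\gamma/2}.$$
If $\log^2q\ge C\nu/\gamma$, then $K\le1+\gamma/4$, and $1\le y/y'\le1+\gamma/2$ holds with no samples.

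In either case, Lemma 2.5 places the output between $m$ and $(1+\gamma/2)(1+\gamma_0/24)m\le(1+\gamma)m$, with overall probability at least $0.9$. ∎

## 3 Lower Bounds

In Sections 3.1 and 3.2, $q=2^d\ge8$ and $U$ is a set of at most $q$ vertices.

### 3.1 A Universal Pool of Sets

**Lemma 3.1.** *There is a family $\mathcal Z$ of at most $q^{10}$ nonempty subsets of $U$ with the following property. Let $W$ be any family of at most $q$ nonempty subsets of $U$, and let $S\subseteq U$ have size at most $d$. Then there are integers $y_z$ with $|y_z|\le q^2$ such that*
$$\sum_{z\in\mathcal Z}y_z\,1[T\subseteq z]=1[T\subseteq S]\qquad\text{for all }T\in W.$$

*Proof.* Given $W$, associate with each $x\subseteq U$ the vector $a_x=(1[T\subseteq x])_{T\in W}$. The coordinatewise product of $a_x$ and $a_{x'}$ is $a_{x\cap x'}$.

A *relation* is a vanishing linear combination with coefficients in $\{-1,0,1\}$, not all zero. Any list of $q^2$ of these vectors has a relation. Indeed, the list has $2^{q^2}$ subsets and at most $(q^2+1)^q<2^{q^2}$ distinct subset sums.

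*Choosing the pool.* Let $\mathcal P$ be the law of a random set that contains each vertex of $U$ independently with probability $1/4$. For a family $\mathcal B$ of fewer than $q^2$ subsets of $U$, define
$$X(W,\mathcal B)=\{x\subseteq U:\ a_x\text{ is not a }\{-1,0,1\}\text{-combination of }(a_z)_{z\in\mathcal B}\}.$$
There are at most $2^{(q+1)(q+q^2)}\le2^{2q^3}$ pairs $(W,\mathcal B)$. A fixed $X(W,\mathcal B)$ of measure at least $q^{-6}$ is missed by $q^{10}$ independent draws from $\mathcal P$ with probability at most $e^{-q^4}$. So some family $\mathcal Z$ of at most $q^{10}$ sets meets every such $X(W,\mathcal B)$.

Now fix $W$. Let $\mathcal B\subseteq\mathcal Z$ be a maximal subfamily whose vectors have no relation. Then $|\mathcal B|<q^2$. By maximality, $\mathcal Z$ is disjoint from $X:=X(W,\mathcal B)$. Therefore $\mathcal P(X)<q^{-6}$.

*Representing $S$.* Draw independent uniform sets $x_1,\dots,x_{q^2}\subseteq U$. For $i\ne k$, put
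$$z_{ik}=S\cup(x_i\setminus x_k).$$
The law of $z_{ik}$ is $\mathcal P$ conditioned on containing $S$, an event of probability at least $4^{-d}=q^{-2}$. Thus $\Pr[z_{ik}\in X]<q^{-4}$. There are fewer than $q^4$ pairs $(i,k)$, so we can fix the $x_i$ so that no $z_{ik}$ lies in $X$.

Take a relation $\sum_i\omega_i\,a_{S\cup x_i}=0$. After negating it if necessary, $\omega_k=1$ for some $k$. Multiply it coordinatewise by $a_{S\cup(U\setminus x_k)}$. The $k$th vector becomes $a_S$, and for $i\ne k$ the $i$th becomes $a_{z_{ik}}$. Hence
$$a_S=-\sum_{i\ne k}\omega_i\,a_{z_{ik}}.$$
Each $a_{z_{ik}}$ is a $\{-1,0,1\}$-combination of the vectors of $\mathcal B$. This gives the required integers.

Finally, $a_\emptyset=0$ for every $W$, so the empty set can be dropped from $\mathcal Z$. ∎

### 3.2 The Hiding Lemma

Let $B$ be a positive integer. A *$B$-perturbation* is an integer-valued function $D$ on vertex sets such that $|D|\le B$, and $D(T)=0$ unless $T\subseteq U$ and $1\le|T|\le d$.

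**Lemma 3.2 (Hiding lemma).** *There is a set $G$ of $O(d(d+\log B))$ new vertices, whose size depends only on $d$ and $B$, and a random simple hypergraph $\mathcal N$ on $U\cup G$ with these properties.*

1. *$\mathcal N$ has at most $Bq^{29}$ hyperedges, each meeting both $U$ and $G$.*
2. *Fix a $B$-perturbation $D$ and an algorithm making at most $q$ adaptive queries on nonempty sets. Its transcripts under the oracles $\deg_{\mathcal N}$ and $\deg_{\mathcal N}+D$ are within total variation distance $3/q$.*

*Proof.* Take $\mathcal Z$ from Lemma 3.1. For all sets $T,T'$,
$$\sum_{S\subseteq T}(-1)^{|T\setminus S|}\,1[T'\subseteq S]=1[T'=T].$$
Given $W$, multiply this identity by $D(T)$, sum over $T\in W$ with $|T|\le d$, and apply Lemma 3.1 to each $S$. We obtain an integer vector $v^W$ indexed by $\mathcal Z$ with
$$\sum_zv^W_z\,1[T\subseteq z]=D(T)\ \text{ for all }T\in W,\qquad\|v^W\|_\infty\le B\cdot q\cdot2^d\cdot q^2=Bq^4.\tag{1}$$

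We would like to give each $z\in\mathcal Z$ a uniformly random multiplicity below $A:=Bq^{15}$. To keep the hypergraph simple, we replace parallel copies by gadgets.

*Gadgets.* Let $k=2d$. The set $G$ consists of disjoint groups $G_{i,0},G_{i,1}$ for $i\in[k]$, each of size $\lceil\log(q^2A+1)\rceil$. For each $\sigma\in\{0,1\}^k$, $j\in[A]$ and $i\in[k]$, choose a nonempty *tag* $\tau_i(\sigma,j)\subseteq G_{i,\sigma_i}$. Within each group, give different pairs $(\sigma,j)$ different tags.

The gadget $(z,\sigma,j)$ is built from the sets
$$e_I=z\cup\bigcup_{i\in I}\tau_i(\sigma,j),\qquad I\subseteq[k].$$
When *on*, it contributes the $e_I$ with $|I|$ odd. When *off*, it contributes the $e_I$ with $|I|$ even and positive. For $I\ne\emptyset$, the set $e_I$ determines $z,\sigma,j$ and $I$, so all these hyperedges are distinct.

Say that $T$ *spoils* $\sigma$ if it meets every $G_{i,\sigma_i}$ and no $G_{i,1-\sigma_i}$. A set spoils at most one $\sigma$.

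We claim that if $T$ does not spoil $\sigma$, then switching the gadget on increases $\deg(T)$ by exactly $1[T\subseteq z]$. The increase is $\sum_{I\ne\emptyset}(-1)^{|I|+1}1[T\subseteq e_I]$. There are two cases.

- If $T$ meets some $G_{i,1-\sigma_i}$, then every term is zero, and so is $1[T\subseteq z]$.
- If $T$ misses some $G_{i,\sigma_i}$, then $1[T\subseteq e_I]$ does not depend on whether $i\in I$. The alternating sum over all $I$ vanishes, so the increase equals $1[T\subseteq e_\emptyset]=1[T\subseteq z]$.

*The hypergraph.* Draw independent uniform values $g_{z,\sigma}\in\{0,\dots,A-1\}$. Gadget $(z,\sigma,j)$ is on exactly when $j\le g_{z,\sigma}$. The resulting hypergraph $\mathcal N$ has at most $q^{10}\cdot q^2\cdot A\cdot q^2=Bq^{29}$ hyperedges.

*Indistinguishability.* We may assume the algorithm is deterministic. It spoils at most $q$ of the $q^2$ strings. So some $\sigma$ is spoiled with probability at most $1/q$ under the oracle $\deg_{\mathcal N}$. Fix this $\sigma$.

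Call $g$ *interior* if $Bq^4\le g_{z,\sigma}\le A-1-Bq^4$ for all $z$. This fails with probability at most $q^{10}\cdot2Bq^4/A=2/q$.

Let $\pi$ be a transcript that does not spoil $\sigma$, and let $W$ consist of its queries that lie inside $U$. Suppose an interior $g$ produces $\pi$ under $\deg_{\mathcal N}$. Subtract $v^W$ from the coordinates $(g_{z,\sigma})_{z\in\mathcal Z}$. The result is still a valid value of $g$.

By (1) and the gadget property, this lowers $\deg_{\mathcal N}(T)$ by $D(T)$ for every query $T$ in $\pi$. (Both quantities are zero when $T\not\subseteq U$.) So the new value of $g$ produces $\pi$ under $\deg_{\mathcal N}+D$. For fixed $\pi$, the translation is injective, and $g$ is uniform. Hence
$$\Pr[\pi\text{ under }\deg_{\mathcal N}+D]\ \ge\ \Pr[\pi\text{ under }\deg_{\mathcal N},\text{ and }g\text{ is interior}].$$
Summing over $\pi$ bounds the total variation distance by $1/q+2/q$. ∎

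### 3.3 Estimating the Number of Hyperedges

**Theorem 3.3.** *Let $n\ge2$, $q\ge n/\gamma_0$ and $\log^2q\le c\nu/(1+\gamma)$. Every $(s,q)$-algorithm that gives a $(1+\gamma)$-approximation has $s\ge c\Phi$. This holds even on inputs with $q^{O(1)}$ hyperedges.*

*Proof.* Round $q$ up to a power of two, $q=2^d$. This changes $\nu$ and $\Phi$ only by constant factors. The hypotheses force $n$ and $q$ to be large, and they give $\gamma\ge1/q$ and $\Phi\le q^2$. We may therefore assume $s\le q^2$.

Let $r=1$ in the general case and $r=\lceil1000d/\log n\rceil$ in the simple case. Then $n/r=\Theta(\nu)$. By the choice of $c$, the ratio $(1+\gamma)rd^2/n$ is below any constant we need. Set
$$M=q^{100},\qquad B=q^{52},\qquad\rho=2^{-110},\qquad\eta=3\gamma.$$

Partition $V$ into three sets $U$, $G$ and $F$. The set $G$ is as in Lemma 3.2. The size of $F$ is chosen so that $\beta:=(2^{|F|}-1)/M$ lies between $\frac13\sqrt{(1+\gamma)r/n}$ and $\sqrt{(1+\gamma)r/n}$. Thus $1/q\le\beta\le1/10$.

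Since $|G|+|F|=O(d^2)$, we have $u:=|U|\ge n/2$. Put $L=\lfloor\rho u\rfloor$ and $R=\lfloor L/(4d^2)\rfloor$. Then $R=\Theta(n/d^2)$ and $R\ge100(1+\gamma)r$.

**Two measures with the same small counts.** For a signed measure $w$ on subsets of $U$, let $w[T]$ be the mass it gives to the supersets of $T$. For a nonnegative measure, write $|w|$ for its total mass. Let $\mathsf U_x$ be the uniform distribution on the $x$-element subsets of $U$.

**Claim 3.4.** *There are reals $\lambda_R,\dots,\lambda_L$ with $\sum_x|\lambda_x|\le2$ such that*
$$\Delta:=\mathsf U_r-\sum_{x=R}^L\frac{r\lambda_x}x\,\mathsf U_x$$
*satisfies $\Delta[T]=0$ for all $T\subseteq U$ with $1\le|T|\le d$.*

*Proof.* Let $Q$ be a polynomial of degree at most $d$, and let $\|Q\|$ be the maximum of $|Q|$ on $[0,L]$. Markov's inequality for polynomials states that $|Q'|\le(2d^2/L)\|Q\|$ on this interval. Every point of $[0,L]$ is within distance $R$ of an integer in $[R,L]$, and $2d^2R/L\le1/2$. Therefore
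$$|Q(r)|\le\|Q\|\le2\max_{x\in\{R,\dots,L\}}|Q(x)|.$$
By the Hahn–Banach theorem, there is a vector $\lambda$ with $\|\lambda\|_1\le2$ such that $Q(r)=\sum_x\lambda_xQ(x)$ for all such $Q$.

For $|T|=t\ge1$, we have $\mathsf U_x[T]=\prod_{i=0}^{t-1}\frac{x-i}{u-i}=x\,Q_t(x)$, where $Q_t$ has degree $t-1$. Apply the identity to $Q_t$. ∎

Let $\Lambda=\sum_x(r|\lambda_x|/x)\,\mathsf U_x$. Then $|\Lambda|\le2r/R$, and $\Lambda[\{v\}]\le2r/u$ for each $v\in U$. Define
$$w_0=\mathsf U_r+(1+\eta)\Lambda,\qquad w_1=w_0+\eta\Delta.$$
On sets of size $r$ we have $w_1=(1+\eta)w_0$. On all other sets, $w_1$ and $w_0$ differ by exactly $\eta\Lambda=\frac{\eta}{1+\eta}w_0$ in absolute value. So both measures are nonnegative, and
$$1\le|w_0|\le1.06,\qquad|w_0|+0.98\eta\le|w_1|\le q.$$

**The hard instances.** For $b\in\{0,1\}$, the random hypergraph $H_b$ has four parts.

- *Signal:* $N_b=\lfloor M|w_b|\rfloor$ independent draws from $w_b/|w_b|$. Note that $M\le N_b\le q^{101}$.
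- *Noise:* an independent copy of the hypergraph $\mathcal N$ of Lemma 3.2. It has at most $q^{81}$ hyperedges.
- *Background:* the $\beta M$ sets $U\cup G\cup\tau$ with $\emptyset\ne\tau\subseteq F$.
- *Singletons:* all $n$ one-element sets.

Let $\bar m=N_0+\beta M+n+q^{81}$, which is at most $1.2M$. For every outcome,
$$m(H_0)\le\bar m\qquad\text{and}\qquad m(H_1)\ge\bar m+2\gamma M>(1+\gamma)\bar m.$$
So a $(1+\gamma)$-approximation determines $b$.

In the simple case, $2\le r\le\sqrt n$, and only two signal hyperedges can coincide. Since $\binom ur\ge(u/r)^r\ge n^{r/3}\ge q^{333}$, this happens with probability at most $N_b^2/\binom ur\le1/q$.

In both cases, then, the algorithm's transcripts on $H_0$ and $H_1$ are at total variation distance at least $1/3-O(1/q)$.

**Removing the counts.** For $T\subseteq U$ with $1\le|T|\le d$, let $\deg^*(T)=\lfloor Mw_0[T]\rfloor$. By Claim 3.4, this also equals $\lfloor Mw_1[T]\rfloor$. Let $\delta_\star$ be the uniform distribution on the background hyperedges.

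The *ideal oracle* for $b$ answers queries that meet $F$ truthfully. These involve only the background and the singletons. It answers other queries as follows.

- $\mathbf{Samp}(T)$ is a fresh draw from $w_b+\beta\delta_\star$, conditioned on containing $T$. A draw from $w_b$ counts as a new signal hyperedge and gets a new ID.
- $\mathbf{Count}(T)$ is the true contribution of the noise, background and singletons, plus a *signal term*. If $T\subseteq U$ and $|T|\le d$, the signal term is $\deg^*(T)$. Otherwise it is the number of previously returned signal hyperedges that contain $T$.

**Claim 3.5.** *For each $b$, the transcripts under $H_b$ and under the ideal oracle are within total variation distance $O(1/q)$.*

*Proof.* We modify the true oracle in four steps. Each step concerns only queries disjoint from $F$.

*Step 1: sample only from the signal and the background.* All $\beta M\ge q^{99}$ background hyperedges contain $T$, and we ignore at most $q^{81}+n$ hyperedges. Over $s\le q^2$ samples, this costs $O(1/q)$.

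*Step 2: use $\deg^*$ on small sets.* For $T\subseteq U$ with $1\le|T|\le d$, let $D(T)$ be the number of signal hyperedges containing $T$, minus $\deg^*(T)$. Let $D$ be zero elsewhere.

We have $|\mathbb E[D(T)]|\le2$. By Hoeffding's inequality and a union bound, $D$ is a $B$-perturbation except with probability at most $2^{n+1}e^{-q^3/2}\le1/q$.

Condition on such a signal and on the sampler's randomness. After Step 1, the sampler does not depend on $\mathcal N$. The whole interaction is thus a $q$-query algorithm with access to $\deg_{\mathcal N}+D$. By Lemma 3.2, we can replace this oracle by $\deg_{\mathcal N}$ at a cost of $3/q$. The signal term on small sets is now $\deg^*$.

*Step 3: on large sets, count only signal hyperedges already returned.* Implement the sampler by rejection. Fix an infinite sequence of independent uniform indices of signal and background hyperedges. A call to $\mathbf{Samp}(T)$ reads further indices until it finds a hyperedge containing $T$.

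The runs before and after this step agree until some $\mathbf{Count}(T)$ with $|T|>d$ has $T$ inside a signal hyperedge $e_j$ that has not been returned. We bound the probability of this event in the modified run.

Fix $j$, and consider the variant of the modified run in which index $j$ is always rejected. This variant is independent of $e_j$. It agrees with the modified run until $e_j$ is first returned. Since $|e_j|\le\rho u$, each large query of the variant lies inside $e_j$ with probability at most $\rho^d=q^{-110}$. A union bound over queries and over $j$ gives a cost of at most $q\cdot q^{101}\cdot q^{-110}$.

*Step 4: use fresh draws.* The signal now affects the run only through the indices that are read. Use a fresh draw from $w_b/|w_b|$ whenever a signal index is read. This changes nothing unless some signal index is read twice.

Each read is accepted with probability at least $\beta M/(\beta M+N_b)\ge q^{-3}$. So there are more than $q^6$ reads with probability at most $1/q$. The first $q^6$ indices contain a repetition with probability at most $q^{12}/M$.

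Finally, undoing the rounding in $N_b$ changes the law of each sample by at most $1/M$. We have reached the ideal oracle. ∎

**Bounding the samples.** In the ideal oracle, every count is determined by $\mathcal N$ and the earlier answers, in a way that does not depend on $b$. Only the samples remain.

For nonzero finite measures $p,p'$, let
$$\mathrm{BC}(p,p')=\frac{\sum_e\sqrt{p(e)p'(e)}}{\sqrt{|p|\,|p'|}}.$$
This is the cosine of the angle between the vectors $\sqrt p$ and $\sqrt{p'}$. Hence, for every $\kappa>0$,
$$1-\mathrm{BC}(p,p')^2\le\frac1{|p|}\sum_e\Big(\sqrt{p(e)}-\sqrt{\kappa\,p'(e)}\Big)^2.\tag{2}$$

**Claim 3.6.** *There is an $h=O(1/\Phi)$ such that, for every $T$, the laws of the ideal $\mathbf{Samp}(T)$ for $b=0$ and $b=1$ satisfy $1-\mathrm{BC}^2\le h$.*

*Proof.* If $T\not\subseteq U$, the two laws are equal. Otherwise, let $p$ and $p'$ be the restrictions of $w_0+\beta\delta_\star$ and $w_1+\beta\delta_\star$ to the supersets of $T$.

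Suppose first that $T=\emptyset$, and take $\kappa=1/(1+\eta)$. Sets of size $r$ contribute nothing to (2). On the rest of the support, $\kappa p'/p$ lies in $[(1+\eta)^{-2},1]$. Since $|p|\ge1$,
$$1-\mathrm{BC}^2\le\Big(\frac\eta{1+\eta}\Big)^2\Big(\frac{2(1+\eta)r}R+\beta\Big)=O\Big(\Gamma\Big(\frac rR+\frac\beta{1+\gamma}\Big)\Big).$$

Now suppose that $v\in T$, and take $\kappa=1$. The background contributes nothing. On the rest of the support,
$$(\sqrt p-\sqrt{p'})^2\le\frac{(p-p')^2}{\max\{p,p'\}}\le\frac{\eta^2}{1+\eta}\,(\mathsf U_r+\Lambda).$$
Sets containing $v$ have mass at most $3r/u$ under $\mathsf U_r+\Lambda$, and $|p|\ge\beta$. So $1-\mathrm{BC}^2=O(\Gamma r/(\beta n))$.

To finish, note that $r/R=\Theta(d^2/\nu)$. By the choice of $\beta$, both $\beta/(1+\gamma)$ and $r/(\beta n)$ are $\Theta\big(1/\sqrt{(1+\gamma)\nu}\big)$. ∎

We may assume $h\le1$. Condition on $\mathcal N$ and on the algorithm's coins. By induction on the number of samples, the two ideal transcripts have $\mathrm{BC}\ge(1-h)^{s/2}$. Their total variation distance is therefore at most $\sqrt{1-\mathrm{BC}^2}\le\sqrt{sh}$.

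With Claim 3.5, this gives $\sqrt{sh}\ge1/3-O(1/q)$. Hence $s=\Omega(\Phi)$, which proves Theorem 3.3. ∎

**Deriving the Results.** In the range of Result 1, we have $\Phi\ge1$ and $\nu\ge\log^2q$, so Theorems 2.1 and 3.3 match. For $\gamma\ge1$,
$$\Phi=\Theta\Big(\min\Big\{\sqrt{\nu/\gamma},\ \frac{\nu}{\gamma\log^2q}\Big\}\Big).$$
Solving $s=\Theta(\Phi)$ for $\gamma$ gives the stated ratio. When $s$ is below a constant, the sample-free algorithm attains it.

For the first part of Result 2, take $q=n^{O(1)}$, so that $\nu=\Theta(n)$.

For Result 3, Theorem 3.3 rules out $s=0$ when $\log^2q\le c\nu/\alpha$. Theorem 2.1 achieves $s=0$ when $\log^2q\ge C\nu/(\alpha-1)$. Substitute the two values of $\nu$ and solve for $\log q$.

### 3.4 Estimating Average Degree

For the average degree, the planted-set construction of [CLS26] already withstands the new queries.

**Theorem 3.7.** *Fix $\alpha>1$. Any $\alpha$-approximation of the average degree of simple hypergraphs makes $\Omega(\sqrt n/\alpha)$ $\mathbf{Count}$ and $\mathbf{Samp}$ queries in total.*

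*Proof.* Let $n$ be large and $k=\lfloor\sqrt n\rfloor$. Take disjoint sets $V_1,\dots,V_k$ of size $k$. Let $H_0$ consist of the $n$ singletons, so its average degree is $1$. Form $H_i$ by adding $\lceil4\alpha k\rceil$ distinct subsets of $V_i$, each of size at least $k/2$. Its average degree exceeds $\alpha$.

Couple the runs on $H_0$ and $H_i$. They agree until a query set is a nonempty subset of $V_i$, or $\mathbf{Samp}(\emptyset)$ returns an added hyperedge. For a uniformly random $i$ and a run of $t$ queries, this has probability at most $t/k+5\alpha kt/n$. A correct algorithm needs it to be at least $1/3$. ∎

## 4 Conclusions and Future Directions

The $\sqrt n$ query bound for dual access and the $\sqrt n$ threshold for inclusion–exclusion are two ends of one trade-off, which we determined for both general and simple hypergraphs. Several questions remain.

- *High accuracy with few samples.* We do not determine the sample complexity when $\gamma$ tends to zero and $\log q$ exceeds $c\sqrt\nu$. In view of [KLS96], do sample-free $(1+\varepsilon)$-approximations on general hypergraphs need $2^{\Theta(\sqrt{n\log(1/\varepsilon)})}$ counts?
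- *Sampling with forbidden vertices.* Our background hyperedges dominate the samples because they contain almost every vertex. What is the trade-off when a sample may also be required to avoid $k$ given vertices?
- *Other statistics.* The hiding lemma does not refer to $m$. Can it be used to characterize the number of intersection sizes needed for an arbitrary Boolean function of the sets?
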